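\documentclass[aps,prd,10pt,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bP}{\mathbb{P}}

\begin{document}

\title{\Large\bf Colored triangulations of arbitrary curvature: enumeration, condensation and a first-order phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
Colored triangulations of dimension $d\geq3$ are classified by Gurau's degree, which measures how far their number of $(d-2)$-simplices is from the maximum. They are well understood when the degree is bounded, and when it is unconstrained and hence nearly maximal. We treat the range in between, where the degree is proportional to the volume, that is, where the mean curvature is prescribed. The number of triangulations with $2p$ simplices and degree $\omega$ is $p^{2\omega/d}e^{ps+o(p)}$, with $s$ an explicit function of $\omega/p$. A uniform triangulation separates into a locally tree-like core, which carries the degree, and melonic insertions. We identify its local limit and show that exactly $d+1$ of its vertices each belong to a positive fraction of the simplices. Finally, we solve the model weighted by the Einstein--Regge action. It has a melonic phase and a crumpled phase, separated by a first-order transition whose location and latent heat are explicit.

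\noindent
The results hold in every dimension $d\geq3$, with no restriction on the topology. The arguments are combinatorial, and use the Gurau--Schaeffer classification as their main external input.
\end{abstract}

\maketitle

\section*{Introduction}

For combinatorial maps, Euler's formula turns the number of vertices into the genus, and enumeration proceeds genus by genus. The regime where the genus is proportional to the size came last. Budzinski and Louf \cite{BL} proved that there are $n^{2g}e^{nf(g/n)+o(n)}$ triangulations of genus $g$ with $2n$ triangles, and that their local limits form a one-parameter family of hyperbolic planar triangulations.

In higher dimensions the role of maps is played by {\bf colored triangulations}, and that of the genus by {\bf Gurau's degree} $\omega$ \cite{Gurau}. At fixed volume, the degree is an affine function of the number of $(d-2)$-simplices, hence of the total Regge curvature. Bonzom \cite{Bonzom} presents the classification of triangulations of arbitrary topology by this number as the basis for a higher-dimensional theory of maps. Both ends of the classification are known.
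\begin{itemize}
\item The triangulations of degree zero are the melonic ones \cite{BGRR}, which are branched polymers \cite{GurauRyan}. Gurau and Schaeffer \cite{GS} enumerated those of any fixed degree. In three dimensions, trees persist when one prescribes building blocks homeomorphic to balls and maximizes the number of edges \cite{Bonzom}.
\item With no constraint, the degree is almost maximal. Carrance \cite{Carrance} showed that a uniform triangulation then has only $d+1$ vertices.
\end{itemize}
Chapuy and Perarnau \cite{CP} also bounded the number of colored manifolds, with matching bounds up to exponential factors when $d=3$.

The range between the two ends is where one may hope for a geometry that is neither a tree nor collapsed. Simulations of dynamical triangulations of the sphere suggest that there is none. They show a branched polymer phase and a crumpled phase separated by a {\bf first-order transition} \cite{ABKV,BBKP}. In four dimensions they also show {\bf singular vertices}, of macroscopic order, in the crumpled phase \cite{HIN}. A mean-field model explains this as a condensation \cite{BBPT}. We prove that this picture is exact for colored triangulations of unrestricted topology. Write $2p$ for the number of simplices and $\omega\sim\mu\binom d2p$, with $0\leq\mu<1$.
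\begin{itemize}
\item {\bf Theorem \ref{thm:Count}} gives the number of triangulations up to a factor $e^{o(p)}$, for every $\mu$. It is the counterpart for $d\geq3$ of the formula of Budzinski and Louf.
\item {\bf Theorem \ref{thm:Structure}} describes a uniform triangulation. A fraction $\mu$ of its simplices form a core with almost no short cycles, and the others are melons. For $\mu>0$ we find the local limit and $d+1$ singular vertices.
\item {\bf Theorem \ref{thm:Transition}} treats the weight $e^{\kappa\Delta_{d-2}}$, where $\Delta_{d-2}$ is the number of $(d-2)$-simplices. When $\kappa$ decreases through $\frac2d\log(p/x_c)$, the parameter $\mu$ jumps from $0$ to $\mu_c$. In three dimensions $\mu_c\approx0.931$ and $x_c\approx8.1$.
\end{itemize}
To our knowledge, none of these results was known in any dimension $d\geq3$. We do not treat fixed topology or prescribed building blocks, and we make no claim on metric scaling limits.

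The upper bound rests on the fact that an edge of the dual graph which closes a known cycle is cheap to encode. This is the idea behind locally constructible triangulations \cite{DJ,BZ}. We count cycles at their last vertex in an ordering, as Kalai did for the faces of simple polytopes \cite{Kalai}. Together these give $2/d$ cheap edges per bicolored cycle. The main difficulty is to show that this rate is strictly exceeded as soon as short cycles have positive density outside melons and chains. To do so we glue pieces of the graph to their mirror images, an operation also used in \cite{GJS}, and apply the theorem of Gurau and Schaeffer to the result.

Section \ref{sec:Colored} recalls colored graphs and reduces the problem to graphs without melons and long chains. Section \ref{sec:Tools} develops the tools and counts those graphs. The three theorems are stated and proved in Section \ref{sec:Main}.

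\section{Colored triangulations, melons and chains} \label{sec:Colored}

\subsection{Colored graphs and Gurau's degree}

The dimension $d\geq3$ is fixed, and all constants may depend on it. A {\bf colored graph} is a connected bipartite multigraph, with white and black vertices, whose edges have colors in $\{0,\dotsc,d\}$, each color appearing exactly once at each vertex. Its {\bf size} is its number of white vertices. It is rooted if one white vertex is marked. Graphs are counted up to isomorphism.

Colored graphs are dual to orientable colored triangulations \cite[Section I]{Bonzom}. Their vertices are the $d$-simplices and their bicolored cycles are the $(d-2)$-simplices. A {\bf $c$-residue} is a connected component of the graph with the color $c$ removed. It corresponds to a vertex of the triangulation, said to be of type $c$. The {\bf order} of this vertex is the number of simplices containing it, which is the number of vertices of the residue.

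Let $C(G)$ be the number of bicolored cycles. The degree of a graph of size $p$ is
\begin{equation} \label{Degree}
\omega(G)=d+\binom d2p-C(G).
\end{equation}
It is non-negative \cite{Gurau}, and at most $\binom d2p$ since $C(G)\geq\binom{d+1}2$.

A {\bf labeled graph} of size $m$ is a tuple $(\sigma_0,\dotsc,\sigma_d)$ of bijections from $m$ white to $m$ black vertices, connected or not. There are $m!^{d+1}$ of them. A colored graph has at most $m$ automorphisms, hence at least $m!^2/m$ labelings. The cycles with colors $\{i,j\}$ are the cycles of $\sigma_i^{-1}\sigma_j$. Comparing signs shows that $\omega$ is even when $d$ is even.

{\bf Main question.} Let $a_{p,\omega}$ be the number of rooted colored graphs of size $p$ and degree $\omega$. We want to estimate it, and to describe the graphs it counts, when $\omega$ is of order $p$.

\subsection{Melons}

A {\bf melon} is a pair of vertices joined by exactly $d$ edges. Deleting it and joining its two outer edges preserves the degree. Repeating this operation leads to a melon-free graph $G^\circ$, the {\bf core} of $G$. We use the following facts \cite{BGRR,GS}.
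\begin{itemize}
\item The degree vanishes if and only if the core is the graph with two vertices.
\item $G$ is recovered from $G^\circ$ by inserting melons on its edges, and the insertion on each edge is encoded by a possibly empty $(d+1)$-ary tree. Each edge of $G^\circ$ is a {\bf slot} of its own color. A node placed in a slot of color $j$ is the first melon along that edge. It has one new slot of each color: its $d$ parallel edges, and the remainder of the edge of color $j$.
\item If $\omega(G)>0$, the core and the trees are determined by $G$.
\end{itemize}
By Lagrange inversion, the number of forests with $r$ root slots and $n$ nodes is
\begin{equation} \label{Forests}
\frac r{(d+1)n+r}\binom{(d+1)n+r}n.
\end{equation}

For $0<u\leq1/d$ set
\begin{equation}
q=\frac u{1+u},\qquad z=\frac u{(1+u)^{d+1}}.
\end{equation}
Let $\bP_u$ be the law of the forest in which each slot is filled independently with probability $q$. On a core of size $m^\circ$, every forest which leads to a graph of size $p$ has the same probability,
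\begin{equation} \label{Boltzmann}
q^{p-m^\circ}(1-q)^{dp+m^\circ}=z^pu^{-m^\circ}.
\end{equation}

\subsection{Chains and reduced graphs}

In a melon-free graph, a {\bf rung} is a pair of vertices joined by exactly $d-1$ edges. The two remaining colors are its external colors. Two rungs are neighbors if they are joined by two edges of the same color. A {\bf chain} is a sequence of $\ell$ disjoint rungs in which consecutive ones are neighbors. It is described by colors $c_0,\dotsc,c_\ell$, the $i$-th rung having external colors $c_{i-1}\neq c_i$. It is unbroken if only two colors appear in this sequence, and broken otherwise.

\begin{theorem}[Gurau--Schaeffer \cite{GS}] \label{thm:GS}
For all $\delta$ and $\ell$, there are finitely many melon-free colored graphs which have degree at most $\delta$ and no chain of more than $\ell$ rungs.
\end{theorem}

This is their finiteness theorem for schemes. The scheme of a rooted melon-free graph is obtained by replacing its maximal chains with symbols, and there are finitely many schemes of each degree. Once the lengths of the chains are bounded, each scheme gives finitely many graphs.

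\begin{definition}[Reduced graphs]
A colored graph is reduced if it has no melon and no chain of more than four rungs.
\end{definition}

\begin{lemma} \label{lemma:Chains}
Every melon-free graph is obtained from a reduced graph of the same degree by lengthening some maximal chains of three or four rungs, keeping their end colors. These chains are vertex-disjoint.
\end{lemma}

\begin{proof}
A rung has at most one neighbor for each external color. The neighbor relation thus groups the rungs into paths and cycles. Two rungs can share a vertex only if $d=3$. Suppose then that $\{v,w\}$ and $\{v,v'\}$ are rungs. Both external edges of $v$ lead to $v'$, so the only possible neighbor of $\{v,w\}$ is the other rung containing $v'$. For the same reason that rung has no further neighbor. Hence, in a group of at least three rungs, no vertex belongs to a second rung. Such a group is a chain, whose ends may be joined to each other. In the latter case it is the whole graph.

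Consider a chain of $\ell$ rungs. There are $\ell\binom{d-1}2$ bicolored cycles inside the rungs. Call junction $i$ the two edges of color $c_i$, for $0\leq i\leq\ell$. Each junction is used by $d$ pairs of colors. The paths with a given pair of colors cross the $i$-th rung if this pair is $\{c_{i-1},c_i\}$, and turn back otherwise. So the pairs of colors at the junctions form $(\ell+1)d-\ell$ maximal runs. Of these, $d$ reach junction $0$ and $d$ reach junction $\ell$. One reaches both if the chain is unbroken, and none does otherwise. The remaining runs are cycles, so the chain contains
\begin{equation}
\ell\binom d2-d+\mathbf 1_{\text{unbroken}}
\end{equation}
bicolored cycles. Every open path returns to the end it came from, except for two paths crossing an unbroken chain. Their endpoints are determined by the parity of $\ell$.

By \eqref{Degree}, the degree is therefore unchanged by the following replacements, made on every maximal chain with $\ell\geq5$. A broken chain is replaced with a broken chain of three rungs with the same end colors. An unbroken chain is replaced with the one of three or four rungs having the same colors and parity. No multiple edge is created outside the new rungs, and the new chains are still maximal. The result is reduced.
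\end{proof}

Let $H$ be a reduced graph of size $m$, and $j(H)$ its number of maximal chains with three or four rungs. One of them can be lengthened by $r$ rungs in at most $4d^{r+4}$ ways, where the factor $4$ chooses where to open a closed chain. For $t\geq1$ with $dut<1$, summing over the lengthenings $G^\circ$ of $H$ gives
\begin{equation} \label{ChainSum}
\sum_{G^\circ}u^{m^\circ}t^{m^\circ-m}\leq u^m\,\Theta^{j(H)},\qquad\Theta=1+4\sum_{r\geq1}d^{r+4}(ut)^r<\infty.
\end{equation}
Fix a core and a reduced graph for each $G$. By \eqref{Boltzmann}, every set $\cE$ of rooted graphs of size $p$ and degree $\omega$ satisfies
\begin{equation} \label{Master}
|\cE|\leq p\,z^{-p}\sum_H\sum_{G^\circ}u^{m^\circ}\,\bP_u(\cE\mid G^\circ).
\end{equation}
Here $H$ runs over the reduced graphs of degree $\omega$ and size at most $p$, and $\bP_u(\cE\mid G^\circ)$ is the probability that the decorated core, with some root, is in $\cE$. It remains to count reduced graphs.

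\section{Redundant edges and mirror doubles} \label{sec:Tools}

\subsection{Redundant edges}

\begin{definition}[Redundancy]
Let $M\geq2$. A cycle is $M$-admissible if it is bicolored or has length at most $M$. A sequence of distinct edges $e_1,\dotsc,e_D$ is $M$-redundant if each $e_i$ lies on an $M$-admissible cycle which avoids $e_{i+1},\dotsc,e_D$. We denote by $\rho_M(G)$ the maximal length of such a sequence.
\end{definition}

A subsequence of a redundant sequence is redundant. The next lemma says that each redundant edge saves a factor of order $m$.

\begin{lemma} \label{lemma:Encoding}
Fix a set $A$ of vertices, possibly empty. Let $\cB$ be a set of labeled graphs of size $m$, defined by a condition on the numbers of edges of each color leaving $A$. The number of $G\in\cB$ with $\rho_M(G)\geq D$ is at most
\begin{equation}
|\cB|\,m^{-D}\Bigl(\frac{\Lambda_Mm}D\Bigr)^{3D},
\end{equation}
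where $\Lambda_M$ depends only on $d$ and $M$, and the last factor is $1$ if $D=0$.
\end{lemma}

\begin{proof}
Choose a redundant sequence of length $D$ in $G$, and a cycle for each of its edges. Let $P$ be $G$ with these edges deleted. The white endpoints and the colors of the missing edges are visible in $P$. For each of them, record the word of colors read along the rest of its cycle, starting from its white endpoint.

These data determine $G$. Indeed, if a word can be followed in the current graph, it leads to the correct black endpoint and the edge can be restored. This is always possible for the first missing edge of the sequence.

The chosen cycles are distinct, since a cycle can only serve the last $e_i$ it contains. The total length of all bicolored cycles is $d(d+1)m$, and $D\leq(d+1)m$. So the words have total length at most $\Lambda m$, with $\Lambda=(d+1)(d+M)$, and there are at most $\binom{\Lambda m}D$ choices for their lengths. Given its length, a word has at most $(d+1)^M+d$ possible values.

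To count the graphs $P$, sort the deleted edges into at most $4(d+1)$ classes, according to their color and to which endpoints lie in $A$. Permuting the black endpoints inside each class completes $P$ into at least $D!/(4d+4)^D$ distinct elements of $\cB$. An element of $\cB$ has $\binom{(d+1)m}D$ subsets of $D$ edges. Hence the number of graphs $P$ is at most
\begin{equation}
|\cB|\binom{(d+1)m}D\frac{(4d+4)^D}{D!}.
\end{equation}
We conclude with $\binom nD\leq(en/D)^D$ and $1/D!\leq m^{-D}(em/D)^D$.
\end{proof}

\subsection{Orderings}

Order the vertices of a colored graph, and let $n_v$ be the number of bicolored cycles whose last vertex is $v$.

\begin{lemma} \label{lemma:Order}
For each vertex $v$ there is a list of $r_v$ edges joining $v$ to earlier vertices with the following property. Each edge of the list lies on a bicolored cycle whose last vertex is $v$ and which avoids the subsequent edges of the list. Moreover $r_v\geq\frac2dn_v$ if $v$ has a later neighbor, and $r_v\geq\frac2dn_v-1$ in all cases. Consequently
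\begin{equation} \label{BasicRate}
\rho_2(G)\geq\frac2d\,C(G)-1.
\end{equation}
\end{lemma}

\begin{proof}
Form an auxiliary graph whose nodes are the edges from $v$ to earlier vertices. Link two of them if the bicolored cycle through both has $v$ as its last vertex. This graph is simple and has $n_v$ links. In each of its components choose a rooted spanning tree, and list the non-root nodes with parents before children. This list has the required property.

A component with $b$ nodes contributes $b-1$ to $r_v$ and at most $\binom b2$ to $n_v$. If $b\leq d$, then $\binom b2\leq\frac d2(b-1)$. The only other case is $b=d+1$. It requires that $v$ have no later neighbor, and then $r_v=d$ and $\frac2dn_v\leq d+1$.

Order the vertices by decreasing distance to a fixed vertex. All but the last one have a later neighbor. Concatenating the lists proves \eqref{BasicRate}.
\end{proof}

\subsection{Mirror doubles}

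A {\bf piece} of a colored graph is a non-empty proper subset $U$ of vertices which induces a connected subgraph. Its {\bf legs} are the edges leaving it. Let $\beta(U)$ be the cycle rank of the induced subgraph and $C(U)$ the number of bicolored cycles contained in it. We set
\begin{equation}
\lambda(U)=\beta(U)-\frac2d\,C(U).
\end{equation}

\begin{lemma} \label{lemma:Pieces}
The pieces of reduced graphs have the following properties.
\begin{enumerate}
\item If $U$ contains a cycle, then $\lambda(U)\geq1/d$.
\item For every $k$ there is $M_0$ such that $\lambda(U)\geq k$ whenever $U$ has at most $k$ legs and more than $M_0$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a second copy of $U$ with black and white exchanged, and join each leg to its copy. This gives a colored graph $\widetilde U$ of size $|U|$, the {\bf double} of $U$. If $U$ has $l$ legs, it contains $dl/2$ open bicolored paths, and each of them forms one cycle with its copy. Thus $C(\widetilde U)=2C(U)+dl/2$. Since $\beta(U)=\frac{d-1}2|U|-\frac l2+1$, we find
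\begin{equation} \label{DoubleDegree}
\omega(\widetilde U)=d\,\lambda(U).
\end{equation}

Deleting a vertex which has exactly one edge inside $U$ preserves $\lambda$ and lowers the number of legs by $d-1$. If $U$ contains a cycle, repeated deletions lead to a piece $U'$ in which every vertex has at most $d-1$ legs. Its double has at least four vertices and no melon. Its degree is therefore at least $1$, which proves the first item.

Now let $U$ have at most $k$ legs and more than $k+1$ vertices. At most $k$ deletions can take place, so $U$ is not a tree and $|U'|\geq|U|-k$. Consider a chain in the double of $U'$. At most $2k$ of its rungs contain an endpoint of an edge between the two copies. The other rungs form at most $2k+1$ chains. Each of these lies in one copy, so it is a chain of the reduced graph and has at most four rungs. Hence chains in the double have at most $10k+4$ rungs. If $\lambda(U)<k$, then \eqref{DoubleDegree} and Theorem \ref{thm:GS} bound $|U'|$, and thus $|U|$, in terms of $k$.
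\end{proof}

\subsection{Short cycles in reduced graphs}

\begin{definition}[Sparse graphs]
Let $0<\eta<1/2$. A graph of size $m$ is $\eta$-sparse if at most $\eta m$ of its vertices lie on cycles of length at most $1/\eta$.
\end{definition}

The following proposition is the key step. It improves \eqref{BasicRate} by a linear term.

\begin{proposition} \label{prop:Gain}
For every $\eta$ there are $M$ and $\gamma>0$ such that every reduced graph $H$ of large enough size $m$ which is not $\eta$-sparse satisfies
\begin{equation}
\rho_M(H)\geq\frac2d\,C(H)+\gamma m.
\end{equation}
\end{proposition}

\begin{proof}
Set $L=\lfloor1/\eta\rfloor$ and $k=3d(d+1)L$, and let $M_0$ be given by Lemma \ref{lemma:Pieces}. Since $H$ has bounded valence, we can greedily choose cycles $Z_1,\dotsc,Z_n$ of length at most $L$ and at mutual distances greater than $M_0+1$, with $n\geq\gamma_0m$ for some $\gamma_0=\gamma_0(\eta)>0$. Take
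\begin{equation}
M\geq\max\bigl(L+(d+1)LM_0,\ 6d/\gamma_0\bigr).
\end{equation}

Delete the vertices of these cycles and consider the connected components that remain. A component with at most $M_0$ vertices is adjacent to exactly one $Z_i$. Let $U_i$ be the union of $Z_i$ with the small components adjacent to it. The $U_i$ are pairwise non-adjacent pieces, each with at most $M$ vertices and containing a cycle.

Call one of the other components {\bf thin} if it has at most $k$ legs and at most $M$ vertices, and {\bf thick} otherwise. All their legs end on the $Z_i$, so the number of thick components is at most
\begin{equation}
\frac{(d+1)Ln}k+\frac{2m}M\leq\frac{2n}{3d}.
\end{equation}

Order the vertices by placing the $U_i$ first and then the components one after the other. Inside a thick component, use an order in which every vertex but the last has a later neighbor. We build a redundant sequence block by block. For each block, we compare the number of edges it provides with $2/d$ times the number of bicolored cycles whose last vertex it contains.
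\begin{itemize}
\item In $U_i$, take the $\beta(U_i)$ edges outside a spanning tree. Their fundamental cycles have length at most $M$. As the $U_i$ come first and are not adjacent, the bicolored cycles ending in $U_i$ are contained in it. The difference is $\lambda(U_i)\geq1/d$.
\item In a thin component $Y$, take again the edges outside a spanning tree. A leg lies on $d$ bicolored cycles, and a cycle which leaves $Y$ uses at least two legs. So at most $C(Y)+dk/2$ bicolored cycles end in $Y$. The difference is at least $\lambda(Y)-k$, which is non-negative by Lemma \ref{lemma:Pieces}.
\item In a thick component, take the lists of Lemma \ref{lemma:Order}. The difference is at least $-1$.
\end{itemize}
The cycle used for an edge never visits a later block, so the concatenated sequence is $M$-redundant. Summing the differences gives
\begin{equation}
\rho_M(H)-\frac2d\,C(H)\geq\frac nd-\frac{2n}{3d}\geq\frac{\gamma_0}{3d}\,m.\qedhere
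\end{equation}
\end{proof}

\subsection{Counting reduced graphs}

We write $o_\eta(1)$ for a quantity which does not depend on the size and tends to $0$ with $\eta$. A graph of size $m$ has an {\bf $(\epsilon,\eta)$-bottleneck} if there are a color $c$ and a set $A$ of vertices, with $\epsilon m\leq|A|\leq(2-\epsilon)m$, such that at most $(d+1)\eta m$ edges of colors other than $c$ leave $A$.

\begin{proposition} \label{prop:Reduced}
Consider colored graphs of size $m$ and degree $\omega$. The first bound below holds for all $m$, and the others for $m$ large enough, uniformly in $\omega$.
\begin{enumerate}
\item There are at most $\Lambda^mm^{2\omega/d}$ of them, for a constant $\Lambda$.
\item At most $m^{2\omega/d-\gamma m}$ of them are reduced and not $\eta$-sparse, for some $\gamma=\gamma(\eta)>0$.
\item The $\eta$-sparse ones exist only if $m-\omega/\binom d2\leq6\eta m$. Their number is at most $m^{2\omega/d}e^{-(d-1)m+o_\eta(1)m}$.
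\item For $0<\epsilon<1/2$ there is $\gamma'=\gamma'(\epsilon)>0$ such that, for $\eta$ small enough, the number of $\eta$-sparse ones with an $(\epsilon,\eta)$-bottleneck is at most $m^{2\omega/d}e^{-(d-1)m-\gamma'm}$.
\end{enumerate}
\end{proposition}

\begin{proof}
All these graphs have the same number $C$ of bicolored cycles, and \eqref{Degree} reads
\begin{equation}
(d-1)m-\frac2d\,C=\frac{2\omega}d-2.
\end{equation}
Apply Lemma \ref{lemma:Encoding} to the set of all labeled graphs, divide by $m!^2/m$, and use Stirling's formula. The number of graphs with $\rho_M\geq D$ is at most
\begin{equation} \label{Unlabeled}
m^{O(1)}\,m^{2\omega/d}\,e^{-(d-1)m}\,m^{\frac2dC-D}\Bigl(\frac{\Lambda_Mm}D\Bigr)^{3D}.
\end{equation}
The last factor is at most exponential in $m$. The first item follows from \eqref{BasicRate}, with $M=2$ and $D=\lceil2C/d\rceil-1$. The second follows from Proposition \ref{prop:Gain}, after decreasing $\gamma$.

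In an $\eta$-sparse graph, at most $\binom{d+1}2\eta m$ bicolored cycles have length at most $1/\eta$, and at most $2\binom{d+1}2\eta m$ are longer. Hence $C\leq3\binom{d+1}2\eta m\leq6\binom d2\eta m$, which gives the constraint on $m$. With $M=2$ and $D=\lceil2C/d\rceil-1=O(\eta m)$, the last factor of \eqref{Unlabeled} is $e^{o_\eta(1)m}$. This proves the third item.

For the fourth, fix $c$ and a set $A$ with $a$ white vertices. Let $\cB_{A,c}$ be the set of labeled graphs for which $(A,c)$ is a bottleneck, and put
\begin{equation}
S=\sum_{i\leq(d+1)\eta m}\binom mi=e^{o_\eta(1)m}.
\end{equation}
For each color $j\neq c$, the image of the white part of $A$ under $\sigma_j$ must differ from its black part by at most $(d+1)\eta m$ elements. Thus $|\cB_{A,c}|\leq m!^{d+1}S^d\binom ma^{-d}$. For the same reason, at most $\binom ma^2S$ sets $A$ with $a$ white vertices can occur, and for small $\eta$ they satisfy $\epsilon m/3\leq a\leq(1-\epsilon/3)m$. Apply Lemma \ref{lemma:Encoding} to each $\cB_{A,c}$ and sum. The bound of the third item is multiplied by at most
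\begin{equation}
(d+1)S^{d+1}\sum_{\epsilon m/3\leq a\leq(1-\epsilon/3)m}\binom ma^{2-d}.
\end{equation}
As $d\geq3$, the sum decays exponentially at a rate which depends only on $\epsilon$. For small $\eta$ it absorbs the factors $e^{o_\eta(1)m}$.
\end{proof}

\section{Colored graphs of arbitrary degree} \label{sec:Main}

\subsection{Enumeration}

For $0\leq\mu\leq1$ define
\begin{equation} \label{Entropy}
s(\mu)=(d+1)\log(d+1)-(d+\mu)\log(d+\mu)-(1-\mu)\log(1-\mu)+(d-1)\mu(\log\mu-1).
\end{equation}

\begin{theorem} \label{thm:Count}
Let $p\to\infty$ and let $\omega=\omega_p$ satisfy $\omega/\bigl(\binom d2p\bigr)\to\mu\in[0,1)$ and $a_{p,\omega}>0$. Then
\begin{equation}
a_{p,\omega}=p^{2\omega/d}\exp\bigl(p\,s(\mu)+o(p)\bigr).
\end{equation}
The condition $a_{p,\omega}>0$ holds for large $p$ as soon as $\omega\to\infty$, with $\omega$ even if $d$ is even. The upper bound also holds for $\mu=1$.
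\end{theorem}

At $\mu=0$ we recover the growth rate $(d+1)^{d+1}/d^d$ of melonic graphs. At $\mu=1$ the upper bound matches the total number $p!^{d-1}e^{o(p)}$ of graphs. For $d=2$ one has $\omega=2g$, so the power $p^{2\omega/d}$ is that of \cite{BL}. The exponential term is different there, and the first item of Lemma \ref{lemma:Pieces} fails.

\begin{proof}
{\bf Upper bound.} Fix $0<u<1/d$ and $t\geq1$ with $dut<1$. We estimate
\begin{equation}
W=p\,z^{-p}\sum_Hu^m\,\Theta^{j(H)},
\end{equation}
where $H$ runs over the reduced graphs of degree $\omega$ and size $m\leq p$. By \eqref{ChainSum} and \eqref{Master}, $a_{p,\omega}\leq W$.

Fix $\eta$, and call $H$ {\bf typical} if it is $\eta$-sparse or if $m\leq\eta p$. Since $j(H)\leq m$, the second item of Proposition \ref{prop:Reduced} shows that the other graphs contribute at most $p^{2\omega/d}p^{-\gamma''p}$ to $W$, for some $\gamma''>0$. We always have $m\geq\omega/\binom d2$. So for large $p$, typical graphs satisfy
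\begin{equation} \label{TypicalSize}
|m-\mu p|\leq7\eta p.
\end{equation}
If $\mu>0$, take $\eta<\mu$. Typical graphs are then sparse, so $j(H)\leq\eta m$ and the third item applies. If $\mu=0$, use \eqref{TypicalSize} and the first item. In both cases, letting $\eta\to0$ after $p\to\infty$ gives
\begin{equation} \label{WBound}
W\leq p^{2\omega/d}e^{p\,\psi(\mu,u)+o(p)},
\end{equation}
where
\begin{equation}
\psi(\mu,u)=(d-1)\mu(\log\mu-1)+(d+1)\log(1+u)-(1-\mu)\log u.
\end{equation}
The infimum of $\psi(\mu,u)$ over $0<u<1/d$ is $s(\mu)$. It is reached at
\begin{equation} \label{Saddle}
u(\mu)=\frac{1-\mu}{d+\mu}
\end{equation}
if $0<\mu<1$, and approached as $u\to u(\mu)$ if $\mu$ is $0$ or $1$.

{\bf Lower bound.} By passing to subsequences, we may assume that $\omega$ is constant or tends to infinity. In the first case, insert melons in a fixed core of degree $\omega$ and use \eqref{Forests}.

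In the second case we need to adjust the degree exactly. Let $Q_k$ be the graph with four vertices whose edges have multiplicities $k$ and $d+1-k$. Its degree is $(k-1)(d-k)$. We use $Q_2$, and also $Q_3$ if $d\geq4$. They are melon-free, and their degrees have greatest common divisor $1$ for $d$ odd and $2$ for $d$ even. Hence there is $K_0$ such that every integer $\geq K_0$, even if $d$ is even, is a sum of such degrees. Cutting an edge of color $0$ in each of two graphs and reconnecting them crosswise merges $d$ pairs of bicolored cycles, and so adds the degrees. It creates no melon.

Let $m=\lfloor(\omega-K_0-d)/\binom d2\rfloor$ and take a uniform labeled graph of size $m$. It is disconnected with probability at most $\sum_{0<a<m}\binom ma^{1-d}\to0$. It has on average at most $(d+1)m^{2-d}\to0$ melons and $O(\log m)$ bicolored cycles. Therefore, for some $C=O(\log m)$, there are at least $m!^{d-1}/O(\log m)$ rooted melon-free graphs of size $m$ with $C$ bicolored cycles.

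Their common degree falls short of $\omega$ by at least $K_0$ and at most $O(\log m)$, and by an even number if $d$ is even. Insert a fixed sequence of $O(\log m)$ graphs $Q_k$ on the edge of color $0$ at the root. This operation is injective, and yields melon-free graphs of degree $\omega$ and size $m'=m+O(\log m)$. Since $\mu<1$, we have $m'\leq p$. Finally, insert $p-m'$ melons in all possible ways. The resulting rooted graphs are distinct, so \eqref{Forests} gives
\begin{equation}
a_{p,\omega}\geq m!^{d-1}\binom{(d+1)p}{p-m}e^{o(p)}.
\end{equation}
As $(d-1)m=2\omega/d+O(1)$, Stirling's formula concludes the proof.
\end{proof}

\subsection{Condensation}

For $0<\mu<1$, let $\mathbf G_\mu$ be the infinite $(d+1)$-regular colored tree, with melons inserted on its edges according to $\bP_{u(\mu)}$. Each slot is then filled with probability $q=(1-\mu)/(d+1)$. The {\bf cell} of a white vertex of the tree consists of this vertex, its neighbor of color $0$ in the tree, and all the melons inserted on its edges. A cell has $2/\mu$ vertices on average. To root $\mathbf G_\mu$, bias the law by the number of vertices of a fixed cell and choose one of them uniformly.

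\begin{theorem} \label{thm:Structure}
Under the hypotheses of Theorem \ref{thm:Count}, let $G$ be uniform among the rooted colored graphs of size $p$ and degree $\omega$. The following statements hold in probability.
\begin{enumerate}
\item The core has size $\mu p+o(p)$.
\item For every $L$, only $o(p)$ vertices of the core lie on cycles of the core of length at most $L$.
\item For each color $c$, the largest order of a vertex of type $c$ in the triangulation is
\begin{equation}
2p\,\frac{(d+1)\mu}{1+d\mu}+o(p),
\end{equation}
and the second largest is $o(p)$.
\item If $\mu>0$, the graph $G$ converges locally, in the sense of Benjamini and Schramm, to $\mathbf G_\mu$.
\end{enumerate}
\end{theorem}

So an intermediate curvature does not produce an intermediate geometry. It only sets the proportions in a mixture of the two extremes studied in \cite{BGRR} and \cite{Carrance}. This contrasts with $d=2$, where the local limit is a hyperbolic triangulation of the plane \cite{BL}. For $\mu>0$ the triangulation is typically not a manifold. In a manifold the three-colored subgraphs of the core are planar, and Euler's formula would then force a positive density of short cycles.

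\begin{proof}
We use the notation of the previous proof. By Theorem \ref{thm:Count}, an event is negligible as soon as it contains at most $p^{2\omega/d}e^{p(s(\mu)-\gamma)}$ graphs for some $\gamma>0$. If $\mu>0$ we take $u=u(\mu)$, and it is enough to gain an exponential factor over $W$. If $\mu=0$ we take $u=(1-\delta)/d$. Then $\psi(0,u)=s(0)+O(\delta^2)$, and the gain must beat $e^{O(\delta^2)p}$. Fix a small $\epsilon>0$.

{\bf The core.} For every $\eta$, it is negligible that the reduced graph $H$ is not typical. Let $R=m^\circ-m$ be the number of rungs added to $H$. By \eqref{ChainSum}, at most $t^{-\epsilon p}W$ graphs have $R\geq\epsilon p$. For $\mu>0$, take any $t>1$ with $dut<1$. For $\mu=0$, take $t=1+\delta$ with $\delta$ small compared with $\epsilon$. In both cases the event is negligible, so $R=o(p)$. With \eqref{TypicalSize} this proves the first item.

A cycle of the core either is a cycle of $H$ or meets a lengthened chain. Those chains have at most $10R$ vertices in total. Since $H$ is typical and $\eta$ is arbitrary, the second item follows.

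{\bf The residues of the core.} Let $\mu>0$ and fix a color $c$. By the fourth item of Proposition \ref{prop:Reduced}, with $\eta$ small enough, we may assume that $H$ is $\eta$-sparse and has no $(\epsilon,\eta)$-bottleneck. Delete from $H$ the color $c$ and the vertices of all rungs, of which there are at most $\eta m$. What is left is also a subgraph of the core. Any union of its components is left in $H$ by at most $(d+1)\eta m$ edges of colors other than $c$. So no such union has between $\epsilon m$ and $(2-\epsilon)m$ vertices. It follows that one component has more than $(2-\epsilon)m$ vertices. As $\epsilon$ is arbitrary and $R=o(p)$, the core has a $c$-residue $\Gamma$ containing all but $o(p)$ of its vertices.

{\bf The melons.} By \eqref{Master} and \eqref{WBound}, an event is negligible if its $\bP_u$-probability is at most $e^{-\gamma p}$ for all cores with the properties just obtained. When $\mu=0$, the rate $\gamma$ must be uniform in $u$ near $1/d$.

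For a slot $e$, let $X_e$ be the number of nodes which can be reached from $e$ through slots of colors other than $c$, including the node in $e$. It is the total progeny of a branching process with mean offspring $dq\leq d/(d+1)$. Hence it has mean $q/(1-dq)$ and an exponential tail, uniformly in $u\leq1/d$.

There are two kinds of $c$-residues in $G$. The first kind starts at a melon placed in a slot $e$ of color $c$, and has $2X_e$ vertices. A union bound over the first $p$ nodes in depth-first order shows that one of these has more than $\epsilon p$ vertices only with exponentially small probability. The second kind extends a $c$-residue $\Gamma'$ of the core, and has
\begin{equation}
|\Gamma'|+2\sum_{e\in\Gamma'}X_e
\end{equation}
vertices. The sum has $d|\Gamma'|/2$ independent terms. We apply Chernoff's bound to $\Gamma$, and to the union of all other residues of the core. The first extends to $2\mu p/(1-dq)+o(p)$ vertices and the others to $o(p)$ vertices in total. If $\mu=0$, the whole core is treated in the second way. For $\mu>0$ we have $1-dq=(1+d\mu)/(d+1)$, and the third item follows.

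{\bf The local limit.} Let $\mu>0$ and divide $G$ into cells, one for each white vertex of the core. Under $\bP_u$ their sizes are independent and have an exponential tail, since $(d+1)q<1$. For large $K$, the cells with more than $K$ vertices thus contain at most $\epsilon p$ vertices, except with exponentially small probability.

Among the vertices of the other cells, count those whose ball of a given radius is a given rooted graph. This number changes by a bounded amount when one tree of the forest is changed. By McDiarmid's inequality it deviates from its mean by more than $\epsilon p$ with exponentially small probability. By the second item, this mean is $m^\circ$ times the corresponding mean for one cell of the decorated infinite tree, up to $o(p)$. Dividing by $2p$, and letting $K\to\infty$ and $\epsilon\to0$, gives the law of $\mathbf G_\mu$.
\end{proof}

\subsection{The phase transition}

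On equilateral triangulations, the Einstein--Regge action is a linear combination of the volume and of $\Delta_{d-2}=C(G)$. We therefore give each rooted colored graph of size $p$ the probability
\begin{equation}
\frac{e^{\kappa C(G)}}{Z_p(\kappa)},\qquad Z_p(\kappa)=\sum_Ge^{\kappa C(G)}.
\end{equation}
In the colored tensor model, $e^\kappa$ is the size of the tensors. Let $\mu_c$ be the unique solution in $(0,1)$ of
\begin{equation} \label{MuC}
(1-\mu)\Bigl(1+\frac\mu d\Bigr)^de^{(d-1)\mu}=1,
\end{equation}
and set
\begin{equation}
X(\mu)=\frac1\mu\Bigl(\frac{d+\mu}{1-\mu}\Bigr)^{\frac1{d-1}},\qquad x_c=X(\mu_c).
\end{equation}

\begin{theorem} \label{thm:Transition}
Let $\kappa=\kappa_p$ be such that $pe^{-d\kappa/2}\to x\in[0,\infty]$.
\begin{enumerate}
\item {\bf Melonic phase.} If $x<x_c$, then $\omega(G)/\bigl(\binom d2p\bigr)\to0$ in probability.
\item {\bf Crumpled phase.} If $x>x_c$, then $\omega(G)/\bigl(\binom d2p\bigr)$ converges in probability to the unique $\mu>\mu_c$ such that $X(\mu)=x$, or to $1$ if $x=\infty$.
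\item If $x$ is finite and different from $x_c$, the conclusions of Theorem \ref{thm:Structure} hold with this limit as $\mu$.
\item If $0<x<\infty$, the free energy $\frac1p\log Z_p(\kappa)-\binom d2\kappa$ converges to
\begin{equation}
f(x)=\max_{0\leq\mu\leq1}\bigl(s(\mu)+(d-1)\mu\log x\bigr).
\end{equation}
This function is constant for $x\leq x_c$. Its derivative with respect to $\log x$ jumps at $x_c$ from $0$ to $(d-1)\mu_c$.
\end{enumerate}
\end{theorem}

Numerically, $(\mu_c,x_c)\approx(0.931,\,8.1)$ for $d=3$ and $(0.978,\,6.2)$ for $d=4$. In three dimensions there is thus no vertex of macroscopic order for $x<x_c$. Just above $x_c$ there are four, and each belongs to about $98\%$ of the tetrahedra. The transition takes place at $\kappa$ of order $\log p$ because the number of triangulations of unrestricted topology grows factorially.

\begin{proof}
Let $0<x<\infty$ and $\phi(\mu)=s(\mu)+(d-1)\mu\log x$. By \eqref{Degree},
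\begin{equation}
Z_p(\kappa)=e^{\kappa(d+\binom d2p)}\sum_\omega a_{p,\omega}\,e^{-\kappa\omega}.
\end{equation}
The sum has $O(p)$ terms. By Theorem \ref{thm:Count}, those with $\omega/\bigl(\binom d2p\bigr)\to\mu$ are at most $e^{p\phi(\mu)+o(p)}$, and this is attained for every $\mu<1$. The free energy therefore converges to $\max\phi$, and the normalized degree concentrates on the maximizers of $\phi$.

From \eqref{Entropy} we get $\phi'(\mu)=(d-1)\log\bigl(x/X(\mu)\bigr)$, which tends to $-\infty$ at both ends of the interval. So a maximizer is either $0$ or a solution of $X(\mu)=x$. At such a solution,
\begin{equation}
\phi(\mu)-\phi(0)=h(\mu):=-d\log\Bigl(1+\frac\mu d\Bigr)-\log(1-\mu)-(d-1)\mu.
\end{equation}
The function $h$ is strictly convex, with $h(0)=0$, $h'(0)<0$ and $h(1^-)=+\infty$. It has a unique zero in $(0,1)$, which is $\mu_c$. It is negative before $\mu_c$ and positive after. Moreover $h'=(d-1)\mu X'/X$, so $X$ increases from $x_c$ to $\infty$ on $[\mu_c,1)$.

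If $x<x_c$, every solution of $X(\mu)=x$ lies below $\mu_c$, so $0$ is the unique maximizer. If $x>x_c$, exactly one solution lies above $\mu_c$, and it is the unique maximizer. This proves the first two items for $0<x<\infty$. It also proves the last one, since the derivative of $f$ with respect to $\log x$ is $d-1$ times the maximizer. The cases $x=0$ and $x=\infty$ follow because the degree is stochastically decreasing in $\kappa$.

Conditionally on its degree, $G$ is uniform. Theorem \ref{thm:Structure} holds along every sequence of degrees with the given limit, which proves the third item.
\end{proof}

\end{document}
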